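\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\begin{document}

\title{A Short Proof of the Single Label Clique Theorem for Random Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the Single Label Clique Theorem of Nikoletseas, Raptopoulos and Spirakis. The theorem concerns the random intersection graph $G_{n,m,p}$ with $m=n^{\alpha}$, $0<\alpha<1$ and $mp^2=O(1)$. It says that, with high probability, the vertices of every clique of size asymptotic to $np$, and of every maximum clique, have a label in common.

The proof uses only one tail bound for the binomial distribution, Boole's inequality and counting. Its main point is that the labels repeated among any $\lceil\ln^2 n\rceil$ vertices of a clique already cover nearly all of that clique.

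The same argument applies to all cliques of size at least $(1-e^{-mp^2}+\epsilon)np$, and this constant is best possible when $mp^2=\Theta(1)$. It also covers every $\alpha<2$, provided that $np\geq\ln^{15}n$.
\end{abstract}

\section{Introduction}

A \emph{clique} is a set of pairwise adjacent vertices of a graph. In the random intersection graph $G_{n,m,p}$ of \cite{KSS99,S95}, vertices receive random sets of labels, and adjacency means having a label in common. Every label therefore produces a clique, of expected size $np$. It is natural to ask whether several labels together can produce another clique that is just as large.

Nikoletseas, Raptopoulos and Spirakis \cite[Theorem 3]{NRS12} gave a negative answer for $m=n^{\alpha}$, $0<\alpha<1$ and $mp^2=O(1)$, and named it the Single Label Clique Theorem. Their argument has two stages. The first shows that each label covers only a small part of a supposed counterexample. The second extracts from the counterexample a large clique whose edges have distinct labels, and seeks to exclude it by a first moment calculation. G\"obel, Ruff and Schiller \cite{GRS25} report an error in the second stage, and note that the journal version \cite{NRS21} gives a different proof. They prove a version of the theorem that allows noise edges, for $np$ at least a power of $n$. Under an extra restriction on the edge density, their result extends to $\alpha<2$. They use a corrected form of the two-stage argument when $np$ is below about $\sqrt{n\ln n}$, and pseudo-randomness certificates above that value. The certificates also give efficient algorithms.

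There is related work in other models. Bloznelis and Kurauskas \cite{BK17} studied the clique number of sparse random intersection graphs. Balogh, Bohman and Mubayi \cite{BBM09} and Hamm and Kahn \cite{HK14} studied when the largest intersecting subfamilies of a random uniform hypergraph have a common element.

\subsection{Our Contribution}

We prove the theorem in its full range, including arbitrarily small $p$, without relying on any of the results above (Theorem~\ref{main}).

The idea is as follows. Take the most popular label $i$ of a clique $Q$, and suppose that some vertex of $Q$ has not chosen it. Such a vertex misses a constant fraction of the vertices with label $i$. So $Q$ can have size close to $np$ only if it contains many vertices without label $i$. Take a set $T$ of $\lceil\ln^2 n\rceil$ of them. Only polylogarithmically many labels are repeated inside $T$, and these labels cover nearly all of $Q$. Each has a small overlap with $i$, so few vertices of $Q$ have label $i$. None is more popular than $i$, so $Q$ itself is small.

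The second stage of the earlier approach thus disappears. We need no cliques with distinctly labelled edges and no certificates. Apart from routine concentration, the only estimates are $n^{2s}q^{s^2}\to0$, where $s=\lceil\ln^2n\rceil$ and $q$ is bounded away from $1$, and $(nmp^2)^3\to0$ for very small $p$. The proof also gives the optimal size threshold and an extension to $\alpha<2$ of the kind claimed in \cite{NRS12}, for every constant bound on $mp^2$.

Several ingredients come from earlier work. Setting aside the repeated labels of a vertex set, so that the remaining labels act independently, is an idea from the first stage of \cite{NRS12} (see Lemma 4 there). What we add is its use as a covering statement for the whole clique, which lets it finish the proof. Part C of our Lemma~\ref{concentration} is a quantitative form of Lemma 3 of \cite{NRS12}. The treatment of very small $p$ by excluding cycles follows \cite{NRS12,BTU09}. Covering an intersecting family by a few stars and then bounding their overlaps is a classical device, going back to Erd\H{o}s, Ko and Rado \cite{EKR61}. A case distinction according to the most popular element also appears in \cite{HK14}. The comparison made here is with \cite{NRS12} and with the proof strategy described in \cite{GRS25}; we did not have access to the text of the proof in \cite{NRS21}.

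\subsection{Organization of the paper}

Section~\ref{preliminaries} fixes the model and the notation, and derives the tail bound. Section~\ref{clique} proves the theorem. Section~\ref{consequences}, which the proof does not use, deals with label reconstruction and with the tightness of the threshold. Section~\ref{conclusions} concludes.

\section{Definitions and Preliminaries}\label{preliminaries}

\begin{definition}[Random Intersection Graph \cite{KSS99,S95}]
Let $V$ be a set of $n$ vertices and ${\cal M}=\{1,\ldots,m\}$ a set of labels. Each vertex chooses each label with probability $p$, all $nm$ choices being independent. Let $S_v$ be the set of labels chosen by $v$. The graph $G_{n,m,p}$ has vertex set $V$, and distinct vertices $u,v$ are adjacent when $S_u\cap S_v\neq\emptyset$.
\end{definition}

We write $L_i=\{v\in V: i\in S_v\}$ for the set of vertices with label $i$.

\begin{definition}[Single label clique]
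A clique $Q$ is \emph{formed by a single label} if one label is shared by the endpoints of all its edges. For $|Q|\geq2$ this means that $Q\subseteq L_i$ for some $i$. For $|Q|\leq1$ it holds vacuously.
\end{definition}

\subsection{Notation}

The set of neighbors of $v$ is $N(v)$. For $T\subseteq V$, we let $D_T$ be the set of labels chosen by at least two vertices of $T$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. All inequalities are asserted for sufficiently large $n$.

Throughout, $m=n^{\alpha}$ and $mp^2\leq C$, where $0<\alpha<2$ and $C>0$ are constants. We set
\[
s=\lceil\ln^2n\rceil,\qquad \delta=\frac{5}{\ln n},\qquad q=1-(1-p)^{(1+\delta)mp+s}.
\]
Since $p=O(n^{-\alpha/2})$, we have $s^kp\to0$ for every fixed $k$. Together with $\ln(1-p)=-(1+o(1))p$, this gives
\begin{equation}\label{q}
q=1-e^{-mp^2}+o(1)\leq1-\tfrac12e^{-C}.
\end{equation}
Call a vertex $v$ \emph{light} if $|S_v|\leq(1+\delta)mp+s$. Given the label set of a light vertex, any other vertex chooses at least one label from it with probability at most $q$.

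\subsection{A tail bound}

We use the Chernoff bound in the following form. If $X$ is binomial with mean $\mu$, then
\begin{equation}\label{tail}
\Pr(|X-\mu|>\delta\mu+s)\leq2n^{-5}.
\end{equation}
Indeed, for $t=\pm\delta$ we have $\mathbb{E}e^{t(X-\mu)}\leq e^{\mu(e^t-1-t)}\leq e^{\delta^2\mu}$. By Markov's inequality, each tail has probability at most $e^{\delta^2\mu-\delta(\delta\mu+s)}=e^{-\delta s}\leq n^{-5}$.

\section{The Single Label Clique Theorem}\label{clique}

We begin by recording what (\ref{tail}) says about the label choices.

\begin{lemma}\label{concentration}
Whp the following hold for all vertices $u\neq v$ and all labels $i\neq j$:
\begin{description}
\item[A.] The vertex $v$ is light, and $\bigl||L_i|-np\bigr|\leq\delta np+s$.
\item[B.] $|S_u\cap S_v|\leq2s$ and $|L_i\cap L_j|\leq2np^2+s$.
\item[C.] If $v\notin L_i$, then $|L_i\cap N(v)|\leq(1+\delta)qnp+s$.
\end{description}
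\end{lemma}

\begin{proof}
The four variables in A and B are binomial, with means $mp$, $np$, $mp^2\leq C$ and $np^2$ respectively. For C, condition on any value of $S_v$ such that $v$ is light and $i\notin S_v$. The other vertices then belong to $L_i\cap N(v)$ independently, each with probability $p(1-(1-p)^{|S_v|})\leq pq$. So $|L_i\cap N(v)|$ is binomial with mean at most $qnp$. There are $O((n+m)^2)=O(n^4)$ variables in all, and the lemma follows from (\ref{tail}) and Boole's inequality. \qed
\end{proof}

The next lemma says that the repeated labels of any $s$ vertices cover nearly all their common neighbors.

\begin{lemma}\label{cover}
Whp, for every set $T$ of $s$ vertices, fewer than $s$ vertices outside $T$ are adjacent to all of $T$ and have no label in $D_T$.
\end{lemma}

\begin{proof}
Fix disjoint sets $T,U$ of $s$ vertices each. Condition on the label sets of the vertices of $T$, and suppose that these vertices are light. If every $u\in U$ is adjacent to all of $T$ and has no label in $D_T$, then
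\[
S_u\cap(S_v\setminus D_T)\neq\emptyset\qquad\text{for all } u\in U,\ v\in T.
\]
By the definition of $D_T$, the sets $S_v\setminus D_T$, $v\in T$, are pairwise disjoint. These $s^2$ events therefore depend on disjoint sets of label choices and are independent. Each has probability at most $q$. Summing over $T$ and $U$, we see that the lemma fails with probability at most
\[
\Pr(\text{some vertex is not light})+n^{2s}q^{s^2}.
\]
The first term is $o(1)$ by Lemma~\ref{concentration}A. The second equals $(n^2q^s)^s$, which is $o(1)$ by (\ref{q}) and $s\geq\ln^2n$. \qed
\end{proof}

We can now prove the theorem. For $0<\alpha<1$, its last sentence is the statement of \cite{NRS12}.

\begin{theorem}[Single Label Clique Theorem]\label{main}
Let $m=n^{\alpha}$ and $mp^2=O(1)$. Suppose that $0<\alpha<1$, or that $1\leq\alpha<2$ and $np\geq\ln^{15}n$. Then, for every constant $\epsilon>0$, whp every clique of $G_{n,m,p}$ with at least
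\[
(1-e^{-mp^2}+\epsilon)\,np
\]
vertices is formed by a single label. Moreover, whp every clique $Q$ with $|Q|\sim np$, and every maximum clique, is formed by a single label.
\end{theorem}

\begin{proof}
Let $Q$ be any clique that is not formed by a single label. Choose a label $i$ that maximizes $|Q\cap L_i|$, and a vertex $w\in Q\setminus L_i$. By passing to subsequences, we may treat the following two ranges of $p$ separately.

\medskip\noindent
\textbf{The range $np\geq\ln^{15}n$.} Here $s^7=o(np)$. Assume the conclusions of Lemmas~\ref{concentration} and~\ref{cover}. The rest of the argument in this range is deterministic.

Suppose first that $|Q\setminus L_i|<s$. Since $Q\cap L_i\subseteq N(w)$, Lemma~\ref{concentration}C and (\ref{q}) give
\begin{equation}\label{near}
|Q|\leq(1+\delta)qnp+2s=(1-e^{-mp^2}+o(1))\,np.
\end{equation}

Otherwise, take a set $T\subseteq Q\setminus L_i$ of $s$ vertices. Then $i\notin D_T$, and $|D_T|\leq\binom{s}{2}\cdot2s\leq s^3$ by Lemma~\ref{concentration}B. Every vertex of $Q\setminus T$ is adjacent to all of $T$. So, by Lemma~\ref{cover}, the sets $L_j$, $j\in D_T$, cover all but at most $2s$ vertices of $Q$. Counting first $Q$ and then $Q\cap L_i$ with this cover, we get
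\begin{align*}
|Q|&\leq2s+\sum_{j\in D_T}|Q\cap L_j|\leq2s+s^3|Q\cap L_i|,\\
|Q\cap L_i|&\leq2s+\sum_{j\in D_T}|L_i\cap L_j|\leq2s+s^3(2np^2+s).
\end{align*}
The first line uses the choice of $i$. The second uses $i\notin D_T$ and Lemma~\ref{concentration}B. Since $s^6p\to0$, the two lines give
\begin{equation}\label{far}
|Q|\leq2s^6np^2+O(s^7)=o(np).
\end{equation}

The bounds (\ref{near}) and (\ref{far}) do not depend on $Q$, so they prove the first assertion. Taking $\epsilon=\frac12e^{-C}$, we see that every clique with at least $(1-\frac12e^{-C})np$ vertices is formed by a single label. This includes the cliques of size asymptotic to $np$. It also includes every maximum clique, because $L_1$ is a clique and $|L_1|\sim np$ by Lemma~\ref{concentration}A.

\medskip\noindent
\textbf{The range $np<\ln^{15}n$.} Here $\alpha<1$, and we show that whp no such $Q$ exists, whatever its size. As $Q$ contains an edge, $Q\cap L_i$ is not empty. Pick $u\in Q\cap L_i$ and $j\in S_u\cap S_w$. The set $L_j$ contains $w$, so by the choice of $i$ it misses some $v\in Q\cap L_i$. Pick $l\in S_v\cap S_w$. Then
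\[
u,v\in L_i,\qquad u,w\in L_j,\qquad v,w\in L_l.
\]
Since $w\notin L_i$ and $v\notin L_j$, the vertices $u,v,w$ are distinct, and so are the labels $i,j,l$. The probability that three such vertices and three such labels exist is at most
\[
n^3m^3p^6=\left((np)^2n^{\alpha-1}\right)^3=o(1).
\]
So in this range whp every clique is formed by a single label. \qed
\end{proof}

Combining the theorem with Lemma~\ref{concentration}A gives the clique number.

\begin{corollary}
Let $m=n^{\alpha}$, $0<\alpha<2$, $mp^2=O(1)$ and $np\geq\ln^{15}n$. Then whp the maximum cliques of $G_{n,m,p}$ are the largest of the sets $L_i$, and they have $(1+o(1))np$ vertices.
\end{corollary}

\section{Label Reconstruction and Tightness}\label{consequences}

As observed in \cite{NRS12,GRS25}, a theorem of this kind allows the label choices to be recovered from the graph, up to renaming the labels. In our range the statement is as follows.

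\begin{corollary}
Let $m=n^{\alpha}$, $0<\alpha<2$, $mp^2\leq C$ and $np\geq\ln^{15}n$. Then whp the sets $L_1,\ldots,L_m$ are distinct, and they are exactly the inclusion-maximal cliques of $G_{n,m,p}$ with at least $(1-\frac12e^{-C})np$ vertices.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, every clique this large lies in some $L_j$. By Lemma~\ref{concentration}A, every $L_i$ is this large. By Lemma~\ref{concentration}B, $|L_i\cap L_j|=o(np)$ for $i\neq j$, so no $L_i$ is contained in another $L_j$. \qed
\end{proof}

Finally, the constant $1-e^{-mp^2}$ in Theorem~\ref{main} cannot be lowered. The example is the analogue of the family of Hilton and Milner \cite{HM67}, which plays a similar role in \cite{HK14}.

\begin{proposition}
Let $m=n^{\alpha}$, $0<\alpha<2$ and $mp^2=\Theta(1)$. Then whp the largest clique of $G_{n,m,p}$ that is not formed by a single label has $(1-e^{-mp^2}+o(1))np$ vertices.
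\end{proposition}

\begin{proof}
Both $mp$ and $np$ now grow as powers of $n$, so the upper bound follows from (\ref{near}) and (\ref{far}). For the lower bound, fix a vertex $v$. Whp $1\notin S_v$, because $p\to0$, and whp $|S_v|\sim mp$, by (\ref{tail}). Given such a set $S_v$, the variable $|L_1\cap N(v)|$ is binomial with mean
\[
(n-1)p\left(1-(1-p)^{|S_v|}\right)=(1-e^{-mp^2}+o(1))np.
\]
By (\ref{tail}), whp the clique $\{v\}\cup(L_1\cap N(v))$ has the required size. It does not lie in $L_1$, since it contains $v$. It does not lie in any other $L_j$, since $|L_1\cap L_j|=o(np)$ by Lemma~\ref{concentration}B. \qed
\end{proof}

\section{Conclusions}\label{conclusions}

We derived the Single Label Clique Theorem from binomial concentration and one covering lemma, applied to a set of vertices that avoid the most popular label of a clique. The argument works for every constant bound on $mp^2$, and it determines the asymptotic size of the largest clique not formed by a single label when $mp^2=\Theta(1)$. We made no attempt to optimize the condition $np\geq\ln^{15}n$, which is imposed only for $\alpha\geq1$. It would be interesting to see how far it can be relaxed with an equally short proof.

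\end{document}
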